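# Escape to infinity on treebolic space: a short martingale proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov, Saloff-Coste, Salvatori and Woess determined the rate of escape, the boundary limit and the central limit behaviour of Brownian motion on treebolic space. We prove all three results, for all parameters, from one first-order differential equation and three explicit supermartingales. No theory of random walks on groups is used. The proof also gives an almost sure formula for the distance with logarithmic error, and an almost sure invariance principle.

## 1. Results and earlier work

Fix an integer $p\ge2$ and real numbers $q>1$, $\alpha\in\mathbb R$, $\beta>0$. Put
$$L=\log q,\qquad \gamma=\alpha-1,\qquad \theta=\beta p,\qquad a=\theta e^{\gamma L}.$$

Let $\mathbb T$ be the tree in which every vertex has one edge below it and $p$ edges above it. Give the edges length $L$, and let $u:\mathbb T\to\mathbb R$ be the height, with the vertices at heights in $L\mathbb Z$. The tree has one lower end $\varpi$. Its other ends form the set $\partial^*\mathbb T$.

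*Treebolic space* is $\mathsf{HT}=\mathbb R\times\mathbb T$, with the path metric $d$ given by $e^{-2u}dx^2+du^2$. It consists of strips $\mathbb R\times\text{edge}$ glued along lines $\mathbb R\times\text{vertex}$. We write $y=e^u$, so that $x+iy$ is the projection to the hyperbolic half-plane $\mathbb H$. The space is compactified by taking its closure in $\widehat{\mathbb H}\times\widehat{\mathbb T}$, where $\widehat{\mathbb H}=\mathbb H\cup\mathbb R\cup\{\infty\}$ and $\widehat{\mathbb T}$ is the end compactification.

*Brownian motion* $X_t=(x_t,W_t)$ has generator
$$\Delta=y^2\partial_x^2+\partial_u^2+\gamma\,\partial_u$$
in the strips, with the following condition on each line:
$$\partial_uf\big|_{\text{strip below}}=\beta\sum_{\text{strips above}}\partial_uf .\tag{1}$$
This is the process of [2], written in the coordinate $u=\log y$. Put $U_t=u(W_t)$.

For the process started on a line, let $\tau$ be the first time that $|U_t-U_0|=L$. Its mean and Laplace transform are computed in Section 7. The constants in the theorem are
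$$\ell=\frac{L}{\mathsf E\tau}\,\frac{a-1}{a+1},\qquad 
\sigma^2=\frac1{\mathsf E\tau}\Big(\frac{4aL^2}{(a+1)^2}+\ell^2\operatorname{Var}\tau\Big).\tag{2}$$
For a real process $\rho$, write $\overline\rho_t$ and $\underline\rho_t$ for its maximum and minimum over $[0,t]$.

**Theorem A** ([2, Theorems 5.1, 5.5, 6.6, 6.7]). *For every starting point, as $t\to\infty$:*

1. *$d(X_0,X_t)/t\to|\ell|$ almost surely.*
2. *$X_t$ converges almost surely to a boundary point. If $\ell>0$, the limit lies in $\{\infty\}\times\partial^*\mathbb T$. If $\ell<0$, it lies in $\mathbb R\times\{\varpi\}$. In both cases its law has full support in that set. If $\ell=0$, the limit is $(\infty,\varpi)$.*
3. *If $\ell\ne0$, then $(d(X_0,X_t)-|\ell|t)/\sqrt t\to N(0,\sigma^2)$ in law.*
4. *If $\ell=0$, then $d(X_0,X_t)/\sqrt t\to\sigma(2\overline B_1-2\underline B_1-|B_1|)$ in law. Here $B$ is standard real Brownian motion and $\sigma=L/\sqrt{\mathsf E\tau}$.*

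Part 3 corrects a normalisation. The variance printed in Theorem 6.6 of the arXiv version of [2] is $\sigma^2/L^2$, which belongs to the rescaled height $U_t/L$.

### Earlier work

The only proof of Theorem A that I know is the original one [2]. It observes $X$ on the lines, estimates the horizontal displacement between visits, and lifts the resulting chain to the isometry group. It relies on:

- Kaimanovich's theory of regular sequences [8];
- Brofferio's theorem on centred random walks on the affine group [4], with a further potential estimate to pass to continuous time;
- limit theorems of Grincevičius [7] and of Cartwright, Kaimanovich and Woess [6];
- a regularity theorem for exit distributions, whose proof is in the sequel [3].

For the smooth space Sol, Brofferio, Salvatori and Woess [5] proved analogous results using stochastic integrals, following a suggestion of Yor. Their proof of boundary convergence at zero drift was completed in [2] by means of [4].

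### What is new

The proof below uses none of the listed results and no lemma of [2]. The main new step is an explicit superharmonic function, in Lemma 5(a). It serves both for boundary convergence and for the limit law in the hardest case, $\ell=0$. We obtain Theorem A together with the following stronger statement about the distance.

**Theorem B.** *For every starting point, almost surely,*
$$d(X_0,X_t)=2(\overline U_t-\underline U_t)-|U_t-U_0|+O(\log t).\tag{3}$$
*Moreover, there is a standard Brownian motion $B$ on the same probability space such that, almost surely,*
$$d(X_0,X_t)=O(t^{1/4}\log t)+\begin{cases}|\ell|t+\sigma B_t,&\ell\ne0,\\ \sigma(2\overline B_t-2\underline B_t-|B_t|),&\ell=0.\end{cases}\tag{4}$$

Periodic correctors are a classical tool in homogenisation, and negative powers of a norm are classical Lyapunov functions. From [5] I take the idea of controlling $x_t$ by its quadratic variation, and the argument for the lower bound in Lemma 4.

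Throughout, constants in $O(\cdot)$ may be random. The notation $f\asymp g$ means that $f/g$ lies between two positive deterministic constants. We translate so that $x_0=0$.

## 2. Martingale tools

We need only the construction of the process [1, Proposition 2.10, Theorem 2.13(a),(e),(f), and §2.E], which we recall.

Let $dm=\beta^ke^{\gamma u}\,dx\,du$ on the strips between heights $(k-1)L$ and $kL$. The Laplacian is the generator in $L^2(m)$ of the Dirichlet form
$$\mathcal E(f,g)=\int(y^2f_xg_x+f_ug_u)\,dm .$$
The continuous, compactly supported functions that are smooth on each closed strip form a core. The semigroup $P_t$ has a strictly positive kernel with respect to $m$, and maps bounded measurable functions to continuous ones. From every starting point, the associated Markov process $X$ has continuous paths and infinite lifetime.

Let $\mathcal D$ be the class of continuous functions that are smooth on each closed strip and satisfy (1). It is closed under sums, products and composition with smooth functions. For a function of $(x,u)$ only, (1) reads
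$$f_u(x,kL-)=\theta f_u(x,kL+),\qquad k\in\mathbb Z.\tag{5}$$
Write $|\nabla f|^2=y^2f_x^2+f_u^2$. The values of $\Delta f$ and $|\nabla f|^2$ on the lines are irrelevant, because $X$ spends zero time there.

**Lemma 1** (Dynkin's formula). *For $f\in\mathcal D$,*
$$M^f_t=f(X_t)-f(X_0)-\int_0^t\Delta f(X_r)\,dr$$
*is a continuous local martingale, and $\langle M^f\rangle_t=2\int_0^t|\nabla f|^2(X_r)\,dr$. If $f\geq 0$ and $\Delta f\le0$, then $f(X_t)$ is a supermartingale.*

*Proof.* First let $f$ have compact support. Integration by parts in each strip gives $\mathcal E(f,g)=-\int g\,\Delta f\,dm$ for $g$ in the core, since the boundary terms cancel by (1). So $f$ is in the domain of the generator, and $P_tf-f=\int_0^tP_r\Delta f\,dr$ almost everywhere. Both sides are continuous, so this holds everywhere. By the Markov property, $M^f$ is a martingale.

For general $f$, localise with smooth cutoffs $\zeta_1(x)\zeta_2(w)$, where $\zeta_2$ is constant near each vertex. The bracket follows from $\Delta(f^2)-2f\Delta f=2|\nabla f|^2$. The last assertion follows from Fatou's lemma. ∎

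By the Dambis–Dubins–Schwarz theorem [9, Ch. V, §1], a continuous local martingale $N$ starting at $0$ has the form $B_{\langle N\rangle_t}$. The probability space needs enlarging only if $\langle N\rangle_\infty$ can be finite. We combine this with the standard almost sure bound
$$|B_r-B_{r'}|=O\Big(\sqrt{(1+|r-r'|)\log(2+r+r')}\Big),\quad\text{uniformly in }r,r'\ge0.\tag{6}$$
To see (6), note that for integers $0\le j<n$, the probability that $\max_{j\le r\le n}|B_r-B_j|$ exceeds $3\sqrt{(n-j)\log(n+1)}$ is at most $2(n+1)^{-9/2}$. Now apply the Borel–Cantelli lemma.

Call a continuous adapted process $\rho$, with deterministic $\rho_0$, *controlled* if there are $\varepsilon>0$ and a continuous supermartingale $V$ with $V_t\asymp e^{-\varepsilon\rho_t}$. Such a process cannot fall far below its record.

**Lemma 2.** *If $\rho$ is controlled and $\overline\rho_t\to\infty$ almost surely, then $\rho_t=\overline\rho_t+O(\log\overline\rho_t)$ almost surely. In particular, $\rho_t\to\infty$.*

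*Proof.* Let $k$ be a large integer. When $\rho$ first reaches $k$, we have $V\le Ce^{-\varepsilon k}$. If $\rho$ later falls to $k-(2/\varepsilon)\log k$, then $V$ rises to at least $C^{-1}k^2e^{-\varepsilon k}$. By the maximal inequality for nonnegative supermartingales, this has probability at most $C^2k^{-2}$. So almost surely it happens for only finitely many $k$. Take $k=\lfloor\overline\rho_t\rfloor$. ∎

## 3. The height

In this section we define $\ell$ and $\sigma$ by a differential equation. Section 7 checks that they have the values (2).

**Lemma 3.** *Given $g\in C^\infty[0,L]$ and $I\in\mathbb R$, there are a unique function $\eta$ on $[0,L]$ and a unique constant $c$ such that*
$$\eta'+\gamma\eta=g+c,\qquad \eta(L)=\theta\eta(0),\qquad \int_0^L\eta=I.$$
*If $g=0$ and $I>0$, then $\eta>0$ on $[0,L]$.*

*Proof.* If $g=0$, then $\eta'=\eta'(0)e^{-\gamma u}$, so $\eta$ is monotone. Since $\eta(L)=\theta\eta(0)$ and $\theta>0$, either $\eta\equiv0$ or $\eta$ has no zero. This proves the last assertion. It also shows that the homogeneous problem has only the zero solution. The general problem consists of two linear equations for the two unknowns $\eta(0)$ and $c$, so it is uniquely solvable. ∎

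If we extend $\eta$ periodically from $[0,L)$, its primitive $\int_0^u\eta$ satisfies (5) and so belongs to $\mathcal D$. We use this twice.

**The drift.** Take $g=0$ and $I=L$. Call the solution $(\psi,\ell)$, and put $s(u)=\int_0^u\psi$. Then
$$\Delta s=\ell,\qquad s'=\psi\asymp1,\qquad s(u)-u\ \text{ is $L$-periodic.}\tag{7}$$
Integrating $(e^{\gamma u}\psi)'=\ell e^{\gamma u}$ over $[0,L]$ gives $(a-1)\psi(0)=\ell\int_0^Le^{\gamma u}du$. So $\ell$ has the sign of $a-1$. By Lemma 1,
$$M_t=s(U_t)-s(U_0)-\ell t$$
is a martingale with $\langle M\rangle_t=\int_0^t2\psi(U_r)^2dr\asymp t$.

**The variance.** Take $g=2\psi^2$ and $I=0$. The primitive $\chi$ is now periodic, and $\Delta\chi=2\psi^2+c$. Hence
$$\langle M\rangle_t=-ct+\chi(U_t)-\chi(U_0)-M^\chi_t.\tag{8}$$
Since $\langle M^\chi\rangle_t=O(t)$, estimate (6) gives $\langle M\rangle_t=-ct+O(\sqrt{t\log t})$. In particular $-c>0$, and we define $\sigma=\sqrt{-c}$.

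Write $M_t=\sigma B_{\langle M\rangle_t/\sigma^2}$ and apply (6) again. Almost surely,
$$U_t=\ell t+\sigma B_t+O(t^{1/4}\log t).\tag{9}$$
Thus $U_t=O(t)$. If $\ell>0$ then $U_t\to+\infty$, and if $\ell<0$ then $U_t\to-\infty$. If $\ell=0$, then $U-M$ is bounded, so $U$ is unbounded both above and below.

## 4. The metric

Take points $(x,w)$ and $(x',w')$, with heights $u,u'$, at distance $d$. Let $b$ be the lowest height on the tree geodesic from $w$ to $w'$. Put
$$H=\max\{u,\,u',\,\log|x-x'|\},\qquad D=2(H-b)-|u-u'|.$$

**Lemma 4.** $D-2\log^+d\le d\le D+1$.

*Proof.* Assume $u\le u'$. Follow the tree geodesic from $w$ to $w'$, climb to height $H$, move horizontally from $x$ to $x'$, and descend to $w'$. This path has length at most $(u+u'-2b)+2(H-u')+1=D+1$.

Conversely, take any path between the two points, with length $\Lambda$ and greatest height $h$. It visits both height $h$ and height $b$. In either order, its vertical motion gives $\Lambda\ge2(h-b)-|u-u'|$. Its horizontal motion gives $\Lambda\ge e^{-h}|x-x'|$, so $H\le h+\log^+\Lambda$. Therefore $D\le\Lambda+2\log^+\Lambda$. Take the infimum over paths. ∎

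Let $H_t$ and $b_t$ be these quantities for the pair $X_0,X_t$. We will show that they stay close to $\overline U_t$ and $\underline U_t$.

## 5. Three supermartingales

**Lemma 5.**

*(a) If $\ell\ge0$, then $H_t$ is controlled.*

*(b) If $\ell\le0$, then $-b_t$ is controlled.*

*(c) If $\ell\ne0$, then $\ell U_t$ is controlled.*

To motivate (a), take $\alpha=\theta=1$. Then $y^{-2}\Delta=\partial_x^2+\partial_y^2+y^{-1}\partial_y$ is the Laplacian of $\mathbb R^3$ on axially symmetric functions, and the Newtonian potential $(x^2+y^2)^{-1/2}$ is harmonic. A modification of this function works for all parameters with $\ell\ge0$.

*Proof.* (a) Put $g=Ke^{2s(u)}$ and $G=x^2+g$. By (7), $\psi^2e^{2s}\asymp y^2$. So we can choose first $K$ large and then $\varepsilon\in(0,\frac12]$ small so that
$$y^2\le\psi^2g\le\frac{y^2}{2\varepsilon}.$$
The function $G$ is positive and belongs to $\mathcal D$. Since $\ell\ge0$,
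$$\Delta G=2y^2+(4\psi^2+2\ell)g\ge2y^2+4\psi^2g,\qquad |\nabla G|^2=4x^2y^2+4\psi^2g^2.$$
Therefore
$$G\Delta G-(1+\varepsilon)|\nabla G|^2\ \ge\ x^2\big(4\psi^2g-(2+4\varepsilon)y^2\big)+g\big(2y^2-4\varepsilon\psi^2g\big)\ \ge\ 0.$$
The left side equals $-\varepsilon^{-1}G^{\varepsilon+2}\Delta(G^{-\varepsilon})$. So $G(X_t)^{-\varepsilon}$ is a supermartingale, and so is its minimum with $1$. Since $G\asymp\max\{|x|,y\}^2$, this minimum is $\asymp e^{-2\varepsilon H_t}$.

(b) Fix a geodesic $\Gamma$ in $\mathbb T$ that runs from $\varpi$ through $W_0$ to an upper end. Let $\pi(w)$ be the height of the point of $\Gamma$ nearest to $w$. Then $b_t=\min\{U_0,\pi(W_t)\}$. Define
$$f(w)=\int_{-\infty}^{\pi(w)}\beta^{-\lfloor v/L\rfloor}e^{-\gamma v}\,dv .$$
Increasing $v$ by $L$ multiplies the integrand by $p/a$, and $p/a>1$ because $a\le1$. So the integral converges, and $f\asymp e^{\varepsilon\pi}$ with $e^{\varepsilon L}=p/a$.

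Along $\Gamma$ we have $f''+\gamma f'=0$ and $f'(kL-)=\beta f'(kL+)$. On each branch leaving $\Gamma$, the function $f$ is constant. Hence $f\in\mathcal D$ and $\Delta f=0$. The supermartingale $\min\{1,f(W_t)\}$ is $\asymp e^{\varepsilon b_t}$.

(c) By (7), $e^{-\varepsilon\ell s}\asymp e^{-\varepsilon\ell u}$. For small $\varepsilon>0$,
$$\Delta e^{-\varepsilon\ell s}=\varepsilon\ell^2(\varepsilon\psi^2-1)e^{-\varepsilon\ell s}\le0.\qquad∎$$

## 6. Proof of the theorems

All pathwise statements in this section hold almost surely.

**Step 1: $H_t=\overline U_t+O(\log t)$.** By Lemma 1, $x_t$ is a local martingale with
$$\langle x\rangle_t=2\int_0^te^{2U_r}dr\le2te^{2\overline U_t}.\tag{10}$$
Since $U_0\le\overline U_t=O(t)$, estimate (6) gives $|x_t|=O(te^{\overline U_t})$. Hence
$$\overline U_t\le\overline H_t\le\overline U_t+O(\log t).$$
If $\ell<0$, then $\overline U_t$ is bounded and $H_t\ge U_0$, so the claim follows. If $\ell\ge0$, then $\overline H_t\to\infty$ and $\overline H_t=O(t)$. Lemmas 5(a) and 2 give the claim, and also show that $H_t\to\infty$.

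**Step 2: $b_t=\underline U_t+O(\log t)$.** The continuous path $W$ covers the geodesic from $W_0$ to $W_t$ by time $t$. So $\underline U_t\le b_t\le U_t$, and therefore $\underline b_t=\underline U_t$.

If $\ell>0$, then $\underline U_t$ is bounded and $b_t\le U_0$, so the claim follows. If $\ell\le0$, Lemmas 5(b) and 2 give the claim, and also show that $b_t\to-\infty$.

**Step 3: the distance.** Steps 1 and 2 and the upper bound in Lemma 4 give $d(X_0,X_t)=O(t)$. The error in Lemma 4 is therefore $O(\log t)$, which proves (3).

If $\ell=0$, substituting (9) into (3) gives (4).

If $\ell>0$, then $\underline U_t$ is bounded, and $\overline U_t=U_t+O(\log t)$ by Lemmas 5(c) and 2. If $\ell<0$, the same holds with maximum and minimum exchanged. In both cases (3) becomes
$$d(X_0,X_t)=|U_t|+O(\log t).$$
Now (9) gives (4), after replacing $B$ by $-B$ when $\ell<0$. This proves Theorem B.

Part 1 of Theorem A follows from (4) and $B_t=o(t)$. Parts 3 and 4 follow from (4) and Brownian scaling.

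**Step 4: convergence to the boundary.** Consider first the projection to $\mathbb H$.

- If $\ell\ge0$, then $H_t\to\infty$ by Step 1. This says exactly that $x_t+ie^{U_t}\to\infty$ in $\widehat{\mathbb H}$.
- If $\ell<0$, then $e^{U_t}\to0$, and $\langle x\rangle_\infty<\infty$ by (9) and (10). So $x_t+ie^{U_t}$ converges to a real number.

Now consider the projection to $\mathbb T$.

- If $\ell\le0$, then $b_t\to-\infty$ by Step 2. This says exactly that $W_t\to\varpi$.
- If $\ell>0$, then for every $k$ the path $W$ eventually stays in one component of $\{u>kL\}$. These nested components determine an end in $\partial^*\mathbb T$, and $W_t$ converges to it.

These are the limits asserted in part 2.

**Step 5: full support.** Let $\mathcal G=\mathbb R$ if $\ell<0$, and $\mathcal G=\partial^*\mathbb T$ if $\ell>0$. In the second case, label the edges above each vertex by $\mathbb Z/p\mathbb Z$, using the label $0$ along one downward ray. An upper end is then a two-sided sequence of labels that vanishes sufficiently far down. Termwise addition makes $\mathcal G$ a locally compact abelian group, which acts on $\mathbb T$ by height-preserving automorphisms.

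In both cases $\mathcal G$ acts on $\mathsf{HT}$ preserving $m$ and $\mathcal E$. Its action therefore commutes with $P_t$.

Let $\nu_z$ be the law of the limit in $\mathcal G$ when $X_0=z$. For a Borel set $A$, the Markov property gives
$$\nu_z(A)=\int P_1(z,dz')\,\nu_{z'}(A).$$
The kernel is positive, so $\nu_z(A)=0$ if and only if $\nu_{z'}(A)=0$ for $m$-almost every $z'$. This condition is invariant under translations of $A$. By Fubini's theorem, the Haar measure of $A$ is $\int_{\mathcal G}\nu_z(A-\xi)\,d\xi$. So $\nu_z$ has the same null sets as Haar measure, and in particular has full support.

## 7. The constants

It remains to verify (2). Start on a line, and shift heights by a multiple of $L$ so that $U_0=0$. Put $Y=U_\tau/L$.

A continuous function on $[-L,L]$ that is smooth on both halves and satisfies (5) at $0$ extends to an element of $\mathcal D$. For $\lambda>0$ and $\kappa=\sqrt{\lambda+\gamma^2/4}$, we use three such functions:
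$$f_1(u)=\frac{e^{-\gamma u}-1+\gamma u}{\gamma^2}\qquad(\text{read as }u^2/2\text{ if }\gamma=0),$$
$$f_2(u)=\big(\mathbf 1_{u\ge0}+\theta\mathbf 1_{u<0}\big)e^{-\gamma u/2}\sinh\kappa u,\qquad
f_3(u)=e^{-\gamma u/2}\Big(\cosh\kappa u+\frac{\gamma}{2\kappa}\sinh\kappa u\Big).$$
They satisfy $\Delta f_1=1$, $\Delta f_2=\lambda f_2$ and $\Delta f_3=\lambda f_3$.

Since $\mathsf E(t\wedge\tau)=\mathsf Ef_1(U_{t\wedge\tau})$ is bounded in $t$, we have $\mathsf E\tau<\infty$. Optional stopping of $e^{-\lambda t}f_2(U_t)$ gives
$$\mathsf E[e^{-\lambda\tau};Y=1]=a\,\mathsf E[e^{-\lambda\tau};Y=-1]\qquad\text{for all }\lambda>0.$$
By uniqueness of Laplace transforms, $Y$ and $\tau$ are independent and $\mathsf P(Y=1)=a/(a+1)$. Optional stopping for $f_1$ and $f_3$ now gives
$$\mathsf E\tau=\frac{af_1(L)+f_1(-L)}{a+1},\qquad 
\mathsf Ee^{-\lambda\tau}=\frac{a+1}{af_3(L)+f_3(-L)}.$$
When expanded, these are the formulas of [2, §4]. The second is analytic at $\lambda=0$, so $\tau$ has all moments.

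The martingales $M$ and $M^\chi$ stopped at $\tau$ are bounded in $L^2$, since their brackets are at most a constant times $\tau$. Also $s(\pm L)=\pm L$ and $\chi(\pm L)=\chi(0)=0$. Thus $M_\tau=LY-\ell\tau$, and optional stopping together with (8) gives
$$L\,\mathsf EY=\ell\,\mathsf E\tau,\qquad 
\sigma^2\,\mathsf E\tau=\mathsf E\langle M\rangle_\tau=\operatorname{Var}M_\tau=L^2\operatorname{Var}Y+\ell^2\operatorname{Var}\tau .$$
Since $\mathsf EY=(a-1)/(a+1)$ and $\operatorname{Var}Y=4a/(a+1)^2$, this is (2). The proof of Theorems A and B is complete. ∎

## References

Statement numbers for [1] and [2] refer to the arXiv versions.

[1] A. Bendikov, L. Saloff-Coste, M. Salvatori, W. Woess, *The heat semigroup and Brownian motion on strip complexes*, Adv. Math. 226 (2011), 992–1055. arXiv:0903.3518.

[2] A. Bendikov, L. Saloff-Coste, M. Salvatori, W. Woess, *Brownian motion on treebolic space: escape to infinity*, Rev. Mat. Iberoam. 31 (2015), 935–976. arXiv:1212.6151.

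[3] A. Bendikov, L. Saloff-Coste, M. Salvatori, W. Woess, *Brownian motion on treebolic space: positive harmonic functions*, Ann. Inst. Fourier 66 (2016), 1691–1731. arXiv:1412.2218.

[4] S. Brofferio, *How a centred random walk on the affine group goes to infinity*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003), 371–384.

[5] S. Brofferio, M. Salvatori, W. Woess, *Brownian motion and harmonic functions on Sol(p,q)*, Int. Math. Res. Not. 2012, no. 22, 5182–5218. arXiv:1105.4430.

[6] D. I. Cartwright, V. A. Kaimanovich, W. Woess, *Random walks on the affine group of local fields and of homogeneous trees*, Ann. Inst. Fourier 44 (1994), 1243–1288.

[7] A. K. Grincevičius, *A central limit theorem for the group of linear transformations of the line*, Soviet Math. Dokl. 15 (1974), 1512–1515.

[8] V. A. Kaimanovich, *Lyapunov exponents, symmetric spaces and a multiplicative ergodic theorem for semisimple Lie groups*, J. Soviet Math. 47 (1989), 2387–2398.

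[9] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
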